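\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec}
\usepackage[margin=1in]{geometry}
\titleformat{\section}{\normalsize\centering}{\thesection.}{1em}{}
\titleformat{\subsection}{\normalsize\centering}{\thesubsection.}{1em}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ADR}{\mathsf{AD}_{\mathbb{R}}}
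\newcommand{\DC}{\mathsf{DC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{\mathord{\restriction}}

\begin{document}
\title{\normalsize\bf DENSE IDEALS AND STRONG DETERMINACY WITHOUT THE CONTINUUM HYPOTHESIS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adolf, Sargsyan, Trang, Wilson and Zeman proved that the first of the following theories yields the minimal model of the second.

\medskip
\noindent $(\T_1)$ $\ZFC+\CH+{}$``$\omega_1$ carries an $\omega_1$-dense ideal.''

\noindent $(\T_2)$ $\ZF+\ADR+{}$``$\Theta$ is regular.''

\medskip
\noindent We reach the same conclusion from a theory which includes neither $\CH$ nor the full Axiom of Choice. This theory follows from $\T_1$, and it holds in the minimal model itself. In $\ZFC$, it follows that a $\cc$-dense ideal on $\wp_{\omega_1}(\R)$ suffices, whatever the size of the continuum.

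We also extend the theorem to $\lambda$-dense ideals on $\wp_\kappa(\lambda)$, for all successor $\kappa$ and $\lambda=\lambda^{<\kappa}$, and find that the conclusion often improves. For example, if $2^{\omega_1}=\omega_2$ and $\omega_2$ carries an $\omega_2$-dense ideal, then after $\omega_1$ is collapsed the minimal model exists and has a sharp. So this hypothesis is strictly stronger than $\T_2$. The sharp comes from a bound on the size of definable models of $\ADR$ in collapse extensions.
\end{abstract}

\section{INTRODUCTION}

This paper is about the hypotheses under which a dense ideal produces a model of $\T_2$. Its main results are Theorem \ref{thm:main}, which weakens the known hypothesis, and Theorem \ref{thm:higher}, which treats larger cardinals.

\medskip
\noindent\textbf{Some background}

\medskip
An ideal is \emph{$\lambda$-dense} if its quotient algebra has a dense subset of size at most $\lambda$. Ideals on $\wp_\kappa(Y)$ are always taken to be proper, normal, fine and $\kappa$-complete, and we regard a normal ideal on $\kappa$ as an ideal on $\wp_\kappa(\kappa)$. We write $\cc$ for $2^\omega$, and $\Theta$ for the least nonzero ordinal that is not a surjective image of $\R$. The \emph{minimal model} of a theory, if there is one, is the least inner model of that theory containing all reals. Our starting point is the following theorem.

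\begin{theorem}[{Adolf--Sargsyan--Trang--Wilson--Zeman \cite[Theorem 1.4]{ASTWZ}}]\label{thm:old}
Under $\T_1$, the minimal model of $\T_2$ exists.
\end{theorem}

Woodin had forced $\T_1$ over a model of $\T_2$, so the two theories are equiconsistent. One cannot simply delete $\CH$ from Theorem \ref{thm:old}, because an $\omega_1$-dense ideal on $\omega_1$ is by itself only as strong as $\AD$ (Woodin; see \cite[Theorem 1.2]{ASTWZ}). It turns out that what matters is that a forcing of size $\R$ gives a generic ultrapower in which $\R$ is countable. Neither the value of $\cc$ nor a wellordering of $\R$ is needed.

We let $\Coll(\kappa,X)$ be $X^{<\kappa}$, ordered by extension. For $q\in X^{<\omega}$ let $[q]=\{s\in X^\omega:q\subseteq s\}$.

\begin{definition}\label{dfn:baire}
A \emph{Baire ideal} on $X^\omega$ is a countably complete ideal $\I$ such that no $[q]$ belongs to $\I$, and for every $A\subseteq X^\omega$ not in $\I$ there is a $q$ with $[q]\setminus A\in\I$.
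\end{definition}

For $X=\omega$, the meager ideal is a Baire ideal exactly when all sets of reals have the Baire property.

\begin{definition}\label{dfn:C}
$\Ch(X)$ is the conjunction of the following consequences of the Axiom of Choice.
\begin{enumerate}[(a)]
\item $\DC$.
\item Every family of nonempty sets indexed by $X$ has a choice function.
\item $\Coll(\omega_1,X)$ forces $\DC_{\omega_1}$, dependent choice for sequences of length $\omega_1$.
\end{enumerate}
\end{definition}

\begin{theorem}[$\ZF$]\label{thm:main}
Suppose $X$ has at least two elements and $|X^\omega|=|X|$. If $\Ch(X)$ holds and $X^\omega$ carries a Baire ideal, then the minimal model of $\T_2$ exists.
\end{theorem}

Let $\T_3$ be the theory $\ZF+\Ch(\R)+{}$``$\R^\omega$ carries a Baire ideal.'' It follows from $\T_1$, and also from $\T_2+V=L(\wp(\R))$.

\begin{corollary}\label{cor:equi}
Each of the following theories proves that the minimal model of $\T_2$ exists, and each is equiconsistent with $\T_2$.
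\begin{enumerate}
\item $\T_3$.
\item $\ZFC+{}$``there is a $\cc$-dense ideal on $\wp_{\omega_1}(\R)$.''
\item Theory 2 together with $\mathsf{MM}^{++}(\cc)$.
\item $\ZF+\Ch(\R)+{}$``all sets of reals have the Baire property''${}+{}$``$\omega_1$ is $\R$-supercompact.''
\end{enumerate}
Moreover, if one of $\T_2$ and $\T_3$ has a minimal model, then it is the minimal model of both.
\end{corollary}

Theory 2 with $\CH$ added is just $\T_1$. The weakening is a proper one. In theory 3, $\CH$ fails and there is no $\omega_1$-dense ideal on $\omega_1$, since such an ideal yields a Suslin tree (Woodin; see \cite[Section 3]{Esk}). The last sentence of the corollary describes the minimal model without mentioning games.

\medskip
\noindent\textbf{Larger cardinals}

\medskip
Question 8.2 of \cite{ASTWZ} asks how strong a dense ideal on $\omega_2$ is. The next theorem gives a partial answer.

\begin{theorem}[$\ZFC$]\label{thm:higher}
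Suppose $\kappa=\mu^+\le\lambda=\lambda^{<\kappa}$ and there is a $\lambda$-dense ideal on $\wp_\kappa(\lambda)$. Let $V'=V$ if $\mu=\omega$, and otherwise let $V'$ be a generic extension by $\Coll(\omega,\mu)$. Then the minimal model of $\T_2$ exists in $V'$. Suppose in addition that one of the following holds:
\begin{center}
{\rm(a)} $2^\mu<\lambda$;\qquad {\rm(b)} $2^{(\mu^\omega)}\le\lambda$;\qquad {\rm(c)} $\lambda=\kappa>\omega_1$.
\end{center}
Then the minimal model has a sharp in $V'$, and $V$ contains a countable transitive model of $\T_2$.
\end{theorem}

\begin{corollary}\label{cor:omega2}
The theory $\ZFC+2^{\omega_1}=\omega_2+{}$``$\omega_2$ carries an $\omega_2$-dense ideal'' proves $\mathrm{Con}(\T_2)$. Under $\GCH$, so does the existence of a $\lambda$-dense ideal on $\wp_\kappa(\lambda)$, for any successor $\kappa$ and regular $\lambda\ge\kappa$ other than $\kappa=\lambda=\omega_1$.
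\end{corollary}

By Corollary \ref{cor:equi} and G\"odel's theorem, no sharp can be derived when $\kappa=\omega_1$ and $\lambda=\cc$, provided $\T_2$ is consistent. Cases (b) and (c) rest on the following theorem, which does not mention ideals.

\begin{theorem}[$\ZFC$]\label{thm:count}
Let $h\subseteq\Coll(\omega,\mu)$ be $V$-generic. In $V[h]$, suppose that $\Gamma$ is definable from parameters in $V$, that $\Gamma=\wp(\R)\cap L(\Gamma,\R)$, and that $L(\Gamma,\R)\vDash\ADR+\DC$. Then in $V[h]$ the cardinality of $\Gamma$ is at most $(2^{(\mu^\omega)})^V$.
\end{theorem}

For instance, if $\GCH$ holds in $V$ and $\mu=\omega_1$, then every such model has $\Theta<\omega_2^{V[h]}$. In Woodin's model of $\T_1$, by contrast, the $\Theta$ of the underlying determinacy model is $\omega_2$.

We fall short of the cleanest statement for $\omega_2$. We cannot remove the assumption $2^{\omega_1}=\omega_2$, and we obtain the minimal model in $V'$ rather than in $V$.

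\medskip
\noindent\textbf{The work behind the paper}

\medskip
We use Theorem \ref{thm:old} as a black box and do no core model induction of our own. The forcing argument in Section \ref{sec:forcing} is Woodin's method of building a generic below a master condition, as presented in \cite[Section 2.3]{ASTWZ} following Wilson \cite{Wil}. There it is applied over a model of $\T_2$ to give an upper bound. We isolate what it needs and use it to give lower bounds. The ideal of Lemma \ref{lem:meager} comes from the same argument.

That small collapses preserve dense ideals is standard, and is exploited by Eskew \cite[Section 3]{Esk}. Lemma \ref{lem:arith} is in the spirit of the constraints proved there. The constructions in Section \ref{sec:prelim} are standard ones, going back to Kunen and to Martin and Solovay. The new step is their use in Theorem \ref{thm:count}.

Ideals as in Theorem \ref{thm:higher} were obtained from large cardinals by Eskew \cite{Esk} and by Eskew and Hayut \cite{EH}. For $\kappa=\omega_1$, Mohammadpour and Sargsyan \cite{MS} have recently obtained them for all regular $\lambda$ at once, with $\GCH$, from less than a Woodin limit of Woodin cardinals. Corollary \ref{cor:omega2} shows that $\T_2$ would not suffice even for $\lambda=\omega_2$.

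Section \ref{sec:ideals} shows where Baire ideals come from, and Section \ref{sec:prelim} collects facts about towers of measures. Theorem \ref{thm:main} is outlined in Section \ref{sec:outline} and proved in Section \ref{sec:forcing}. Section \ref{sec:higher} proves Theorems \ref{thm:count} and \ref{thm:higher}.

\section{BAIRE IDEALS FROM DENSE IDEALS AND FROM DETERMINACY}\label{sec:ideals}

\subsection{Basic facts about $\ADR$}

Call $\Gamma$ a \emph{$\T_2$-pointclass} if $L(\Gamma,\R)\vDash\T_2$ and $\Gamma=\wp(\R)\cap L(\Gamma,\R)$. This notion is absolute between inner models with the same reals. If $N$ is an inner model of $\T_2$ containing all reals, then $\wp(\R)^N$ is a $\T_2$-pointclass. So the minimal model exists just in case there is a least $\T_2$-pointclass $\Gamma$, and then it is $L(\Gamma,\R)$. We say that it \emph{has a sharp} if $\Gamma^\sharp$ exists.

A \emph{measure} is a countably complete ultrafilter. A \emph{tower} on $\gamma$ is a sequence $(m_n:n<\omega)$ in which $m_n$ is a measure on $\gamma^n$ and is the projection of $m_{n+1}$ to the first $n$ coordinates. The tower is \emph{countably complete} if for every choice of sets $B_n\in m_n$ there is a \emph{thread}, that is, some $b\in\gamma^\omega$ with $b\rest n\in B_n$ for all $n$. For a tree $T$ on $\omega\times\gamma$ we write $T_u=\{t:(u,t)\in T\}$.

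\begin{fact}[$\ZF+\ADR$]\label{fact:ADR}\
\begin{enumerate}[(i)]
\item Every relation on $\R$ can be uniformized, and every set of reals has the Baire property. The club filter on $\wp_{\omega_1}(\R)$ is a normal fine measure (Solovay \cite{Sol}).
\item If $\Theta$ is regular and $V=L(\wp(\R))$, then $\Ch(\R)$ holds. (See \cite{Sol} and \cite[Fact 2.8]{KMS} for clauses (a) and (b), and \cite[Section 2.3]{ASTWZ} for clause (c).)
\item Assume $\DC$. Every set of reals is $p[T]$ for some tree $T$ on $\omega\times\gamma$ with $\gamma<\Theta$ (Woodin; see \cite[Chapter 13]{Lar}).
\item Assume $\DC$. Every such tree is weakly homogeneous (Martin; see \cite{MW}). That is, there is a countable set $\sigma$ of measures such that $x\in p[T]$ iff some countably complete tower $(m_n:n<\omega)$ on $\gamma$, with all $m_n\in\sigma$, satisfies $T_{x\restriction n}\in m_n$ for all $n$.
\end{enumerate}
\end{fact}

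\subsection{Basic properties of dense ideals}

In this subsection we assume $\ZFC$. For the next fact see \cite{For} or \cite[Section 1.2]{Esk}.

\begin{fact}\label{fact:ult}
Let $\kappa=\mu^+$, and let $G$ be generic for the quotient by a $\lambda$-dense ideal on $\wp_\kappa(\lambda)$. Then the generic ultrapower is wellfounded, and gives an elementary embedding $j:V\to M$ with critical point $\kappa$. The model $M$ is closed under $\lambda$-sequences from $V[G]$, and $M\vDash|\lambda|=\mu$.
\end{fact}

\begin{lemma}\label{lem:dense}
Let $\kappa,\mu,\lambda$ and $V'$ be as in Theorem \ref{thm:higher}. Then in $V'$ we have $|\lambda^\omega|=\lambda$, the space $\lambda^\omega$ carries a Baire ideal, and every subset of $\lambda$ has a sharp.
\end{lemma}
\begin{proof}
The first assertion follows from $\lambda^\mu=\lambda$ by counting names.

Let $D\in V$ be a dense subset of the quotient algebra with $|D|\le\lambda$, and let $G\subseteq D$ be $V'$-generic. Since $\Coll(\omega,\mu)$ lies below the critical point, the embedding of Fact \ref{fact:ult} extends to $j:V'\to M'$, where $M'$ is the corresponding extension of $M$. The ordinal $\lambda$ is countable in $M'$. Every $\omega$-sequence of ordinals in $V'[G]$ belongs to $M'$, because it has a name of size $\mu$ in $V[G]$.

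Thus in $V'$, the forcing $D$ has size at most $\lambda$ and makes the uncountable cardinal $\lambda$ countable. By \cite[Lemma 26.7]{Jech}, it has the same completion as $\Coll(\omega,\lambda)$. So we may regard $j$ as added by a generic $g:\omega\to\lambda$, and $j\circ g\in M'$. In $V'$, let
\[
\I=\{A\subseteq\lambda^\omega:\ \Vdash j\circ g\notin j(A)\}.
\]
This is a countably complete ideal. We have $j\circ g\in j([q])$ iff $q\subseteq g$, so no $[q]$ is in $\I$. If $A\notin\I$, then some $q$ forces $j\circ g\in j(A)$, and then $[q]\setminus A\in\I$. So $\I$ is a Baire ideal.

For each real $x\in V'$, the map $j$ restricts to a nontrivial elementary embedding of $L[x]$ into itself. Hence $x^\sharp$ exists in $V'[G]$, and so in $V'$, since set forcing adds no sharps. By elementarity, every hereditarily countable set of $M'$ has a sharp. Each $Y\subseteq\lambda$ in $V'$ is such a set, as $Y=\{\xi<\lambda:j(\xi)\in j(Y)\}$ and $j\rest\lambda\in M'$. So $Y^\sharp$ exists in $V'[G]$, and therefore in $V'$.
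\end{proof}

\begin{lemma}\label{lem:arith}
Suppose $\kappa=\mu^+>\omega_1$, $2^\mu=\kappa$, and $\kappa$ carries a $\kappa$-dense ideal. Then $\mu^\omega=\mu$.
\end{lemma}
\begin{proof}
No successor $\kappa$ of a singular cardinal carries a normal $\kappa$-dense ideal \cite[Lemma 2]{Esk2}, so $\mu$ is regular. Let $\{d_\beta:\beta<\kappa\}$ be dense in the quotient, and let $G,j,M$ be as in Fact \ref{fact:ult}. By the closure of $M$, in $V[G]$ the cardinal $\mu$ is regular and $|\kappa|=\mu$. The forcing preserves $\kappa^+$. By a lemma of Shelah \cite[Lemma 23.19]{Jech}, a forcing which preserves the successor of a regular cardinal $\kappa$ forces $\mathrm{cf}(\kappa)=\mathrm{cf}(|\kappa|)$. So $\kappa$ has uncountable cofinality in $V[G]$.

Let $f=\dot f^G$ be a function from $\omega$ to $\mu$. There is then an $\alpha<\kappa$ such that each value of $\dot f$ is decided by some $d_\beta\in G$ with $\beta<\alpha$. So $f$ can be computed from $G$ and the set
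\[
\{(\beta,n,\xi)\in\alpha\times\omega\times\mu:\ d_\beta\Vdash\dot f(n)=\xi\}\in V.
\]
As $2^\mu=\kappa$, there are only $\kappa$ sets of this kind in $V$. Hence $\mu^\omega=\mu$ holds in $V[G]$, and so in $M$. Since $j(\mu)=\mu$, it holds in $V$.
\end{proof}

\subsection{Baire ideals from determinacy}

We say that $\omega_1$ is \emph{$\R$-supercompact} if there is a normal fine measure on $\wp_{\omega_1}(\R)$. Normality means that if $\emptyset\ne F(\sigma)\subseteq\sigma$ for almost all $\sigma$, then a single real lies in $F(\sigma)$ for almost all $\sigma$.

\begin{lemma}[$\ZF+\DC$]\label{lem:meager}
If $\omega_1$ is $\R$-supercompact and all sets of reals have the Baire property, then $\R^\omega$ carries a Baire ideal.
\end{lemma}
\begin{proof}
Fix a normal fine measure. For countably infinite $\sigma\subseteq\R$, give $\sigma$ the discrete topology, so that $\sigma^\omega$ is a copy of the Baire space. Put $A\in\I$ iff $A\cap\sigma^\omega$ is meager in $\sigma^\omega$ for almost all $\sigma$. This ideal is countably complete, and by fineness it contains no $[q]$.

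Suppose $A\notin\I$. For almost all $\sigma$, the Baire property gives some $q\in\sigma^{<\omega}$ such that $([q]\setminus A)\cap\sigma^\omega$ is meager. Fix the length of $q$ by countable completeness, and then fix its entries one at a time by normality. The resulting $q$ has $[q]\setminus A\in\I$.
\end{proof}

\section{PRELIMINARIES ON TOWERS}\label{sec:prelim}

Throughout this section we assume $\ZF+\ADR+\DC$. We write OD for ``ordinal definable.'' Fix an infinite $\gamma<\Theta$ and let $Y=\wp(\gamma^{<\omega})$.

The Coding Lemma gives a surjection $\pi:\R\to Y$. Let $\nu$ be the image of the club filter under $\sigma\mapsto\pi[\sigma]$, a fine measure on $\wp_{\omega_1}(Y)$. If $\pi'$ is another surjection, uniformization gives $F,F':\R\to\R$ with $\pi'\circ F=\pi$ and $\pi\circ F'=\pi'$. Then $\pi[\sigma]=\pi'[\sigma]$ whenever $\sigma$ is closed under $F$ and $F'$. So $\nu$ does not depend on $\pi$, and $\nu$ is OD.

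By $\DC$, the ultrapower of a wellorder by a measure is a wellorder. We write $[f]_m$ for the rank of $f$ in the ultrapower by $m$. For a measure $m$ on $\gamma^n$ and a countable $\tau\subseteq Y$, let
\[
m^\tau=\{t\in\gamma^n: t\in B\text{ for all }B\in m\cap\tau\}.
\]
Note that $m^\tau\in m$.

\begin{lemma}[Kunen]\label{lem:kunen}
The measures on the sets $\gamma^n$, $n<\omega$, have an OD enumeration $(m_\xi:\xi<\eta_\gamma)$ with $\eta_\gamma<\Theta$.
\end{lemma}
\begin{proof}
Let $f_m(\tau)$ be the least element of $m^\tau$ in a definable wellordering of $\gamma^{<\omega}$. By fineness, $B\in m$ iff $f_m(\tau)\in B$ for $\nu$-almost all $\tau$. So $m\mapsto[f_m]_\nu$ is an OD injection into the ordinals, which gives the enumeration.

Let $C$ be a set of reals coding a function that uniformizes the relation ``$y$ is not OD from $\pi$ and $x$.'' Then $C$ is not OD from $\pi$ and a real. Each set $\pi^{-1}[m_\xi]$ is OD from $\pi$, so by Wadge's lemma it is a continuous preimage of $C$. These sets are distinct, so $\R$ maps onto $\eta_\gamma$.
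\end{proof}

Let $\WF_\gamma$ be the set of $y\in\eta_\gamma^\omega$ such that $(m_{y(n)}:n<\omega)$ is a countably complete tower.

\begin{lemma}\label{lem:trees}
There are OD trees $T^\gamma$ and $S^\gamma$ on $\eta_\gamma\times\Ord$ with $p[T^\gamma]=\WF_\gamma$ and $p[S^\gamma]=\eta_\gamma^\omega\setminus\WF_\gamma$.
\end{lemma}
\begin{proof}
Let $u$ range over those sequences in $\eta_\gamma^{n}$, $n<\omega$, for which $(m_{u(k)}:k<n)$ satisfies the conditions for a tower up to length $n$.

The tree $T^\gamma$ consists of the pairs $(u,([f_k]_\nu:k<n))$, where $f_k:\wp_{\omega_1}(Y)\to\gamma$, such that for all $k<n$,
\begin{equation}\label{eq:thread}
(f_0(\tau),\dots,f_{k-1}(\tau))\in m_{u(k)}^\tau\quad\text{for $\nu$-almost all }\tau.
\end{equation}
Suppose $y\in\WF_\gamma$. For each $\tau$ the sets $m_{y(k)}^\tau$ have a thread. Let $(f_k(\tau):k<\omega)$ be the leftmost one. The functions $f_k$ witness $y\in p[T^\gamma]$. Conversely, suppose functions $f_k$ witness $y\in p[T^\gamma]$, and let $B_k\in m_{y(k)}$ be given. Since $\nu$ is fine and countably complete, some $\tau$ contains every $B_k$ and satisfies every instance of \eqref{eq:thread}. Then $(f_k(\tau):k<\omega)$ is a thread through the $B_k$.

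Next let $S$ consist of the pairs $(u,([r_k]_{m_{u(k)}}:k<n))$, where $r_k:\gamma^k\to\gamma^+$, such that whenever $k+1<n$,
\begin{equation}\label{eq:rank}
r_{k+1}(t)<r_k(t\rest k)\quad\text{for $m_{u(k+1)}$-almost all }t.
\end{equation}
If $y\in p[S]$, then the sets of measure one given by \eqref{eq:rank} have no thread. Conversely, suppose $y$ indexes a tower and the sets $B_k\in m_{y(k)}$ have no thread. The tree $\{t:t\rest k\in B_k\text{ for all }k\le|t|\}$ is then wellfounded, and its $k$th level is in $m_{y(k)}$. Its rank function, extended by $0$, gives functions $r_k$ witnessing $y\in p[S]$.

So $p[S]$ is the set of $y$ that index a tower which is not countably complete. The set of $y$ that do not index a tower is open and OD, so we can enlarge $S$ to the required tree $S^\gamma$.
\end{proof}

\begin{lemma}\label{lem:rep}
For every $A\subseteq\R$ there are $\gamma<\Theta$, $a\in\eta_\gamma^\omega$ and $E\subseteq\omega^{<\omega}\times\omega$ such that
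\[
x\in A\iff\exists z\in\omega^\omega\ \big(a\circ z\in\WF_\gamma\ \wedge\ \forall n\ (x\rest n,z(n))\in E\big).
\]
In particular, $A$ is OD from a countable sequence of ordinals.
\end{lemma}
\begin{proof}
Take $T$, $\gamma$ and $\sigma$ for $A$ as in Fact \ref{fact:ADR}(iii) and (iv), with $\gamma$ infinite and $\sigma$ nonempty. Let $a$ enumerate the indices of the measures in $\sigma$, and let $E=\{(u,i):T_u\in m_{a(i)}\}$.
\end{proof}

\section{OUTLINE OF THE PROOF OF THEOREM \ref{thm:main}}\label{sec:outline}

Fix $X$ as in the theorem and a Baire ideal $\I$ on $X^\omega$. Let $\PP=\Coll(\omega_1,X)$, and let $H\subseteq\PP$ be $V$-generic. Let $K$ be $V[H]$-generic for $\Coll(\omega_2,\wp(\omega_1))^{V[H]}$, and put $W=V[H][K]$. This model has the following properties.
\begin{enumerate}[(W1)]
\item Every $\omega$-sequence of elements of $V$ in $W$ belongs to $V$.
\item Every $\omega_1$-sequence of elements of $V[H]$ in $W$ belongs to $V[H]$.
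\item In $V[H]$, both $X$ and $\R$ have cardinality $\omega_1$. In $W$, the set $\wp(\omega_1)$ has cardinality $\omega_2$.
\item If a subset of a set in $V$ is definable in $W$ from parameters in $V$, then it belongs to $V$.
\end{enumerate}
Here (W1) and (W2) follow from the closure of the two forcings, using $\DC$ in $V$ and $\DC_{\omega_1}$ in $V[H]$. For (W3), note that $\R$ injects into $X$ and that the generics are surjections. For (W4), note that in each of the two forcings any two cones are isomorphic, and that the second forcing is definable in $V[H]$.

The proof has three steps.
\begin{enumerate}[(i)]
\item Using $\I$, we show that a forcing of size $\omega_1$ in $W$ adds a normal ultrafilter on $\wp(\omega_1)^W$.
\item This gives an $\omega_1$-dense ideal in $W$. Although $W$ need not satisfy the Axiom of Choice, it has inner models of $\T_1$ containing $\wp(\omega_1)^W$, and Theorem \ref{thm:old} applies to them.
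\item The resulting minimal model is definable in $W$, and (W4) and Lemma \ref{lem:rep} place it inside $V$.
\end{enumerate}

\section{THE FORCING ARGUMENT}\label{sec:forcing}

We keep the notation of Section \ref{sec:outline}. By (W1), the meaning of $\omega_1$ is the same in $V$ and $W$.

\subsection{A generic ultrafilter on $\omega_1$}

\begin{lemma}\label{lem:U}
Let $g:\omega\to X$ be $V$-generic for $\Coll(\omega,X)$, and let
\[
U=\{A\in\wp(X^\omega)^V:[g\rest n]\setminus A\in\I\text{ for some }n\}.
\]
Then $U$ is an ultrafilter on $\wp(X^\omega)^V$ containing every $[g\rest n]$. If $(A_n:n<\omega)\in V$ and $\bigcup_nA_n\in U$, then some $A_n$ is in $U$.
\end{lemma}
\begin{proof}
$U$ is a proper filter because no $[q]$ is in $\I$. Suppose $q\subseteq g$ and $[q]\setminus\bigcup_nA_n\in\I$, and let $q'$ extend $q$. For some $n$ the set $A_n\cap[q']$ is not in $\I$, so it contains some $[q'']$ modulo $\I$. The sequences $q'$ and $q''$ are then comparable, and we may assume $q''\supseteq q'$. Thus the $q''$ with $[q'']\setminus A_n\in\I$ for some $n$ are dense below $q$. Genericity gives the last assertion. Applying it to a set and its complement shows that $U$ is an ultrafilter.
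\end{proof}

A member of $\PP$ is coded by a member of $X^\omega$ together with a real coding its length. As $|X^\omega|=|X|$, there is a surjection $\pi:X\to\PP$ in $V$. Define $\rho:X^{<\omega}\to\PP$ by concatenation:
\[
\rho(x_0,\dots,x_{n-1})=\pi(x_0)^\frown\cdots{}^\frown\pi(x_{n-1}).
\]
For $s\in X^\omega$ let
\[
\rho(s)=\bigcup_n\rho(s\rest n),\qquad\alpha(s)=\dom\rho(s).
\]
Since $\omega_1$ is regular, $\rho(s)\in\PP$. Let $\QQ=\{q\in X^{<\omega}:\rho(q)\in H\}$, ordered by extension. By (W3), $\QQ$ has size $\omega_1$ in $V[H]$.

\begin{lemma}\label{lem:Ustar}
In $W$ there is a $\QQ$-name $\dot U^*$ for an ultrafilter on $\wp(\omega_1)^W$ with the following properties. It contains every final segment of $\omega_1^W$, and every regressive function on $\omega_1$ in $W$ is constant on one of its members.
\end{lemma}
\begin{proof}
Let $g$ be $W$-generic for $\QQ$. Every extension of $\rho(q)$ in $\PP$ has the form $\rho(q^\frown x)$. So if $D\in V$ is dense in $X^{<\omega}$ and $q\in\QQ$, then $\{\rho(q'):q\subseteq q'\in D\}$ is dense below $\rho(q)$ and meets $H$. It follows that $g$ is $V$-generic for $\Coll(\omega,X)$. Likewise the conditions $\rho(g\rest n)$ generate $H$. Hence $V[H][g]=V[g]$.

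Let $U$ be as in Lemma \ref{lem:U}. From now on ``almost all'' refers to $U$. Since $[g\rest n]\in U$ for all $n$,
\begin{equation}\label{eq:master}
\text{if }p\in H,\text{ then }p\subseteq\rho(s)\text{ for almost all }s.
\end{equation}
Let $F$ be the set of functions from $X^\omega$ to $\PP$ in $V$. Write $f'\le^*f$ if $f'(s)\supseteq f(s)$ for almost all $s$.

\begin{claim}\label{claim:closed}
In $W[g]$, every $\le^*$-descending sequence $(f_n:n<\omega)$ in $F$ has a lower bound.
\end{claim}
\begin{proof}
Take a $\QQ$-name in $W$ for the sequence. The partial function sending $(q,n)$ to the element of $F$ that $q$ forces to be the $n$th term is in $V[H]$, by (W2). So the sequence is in $V[H][g]=V[g]$. Let $\dot f\in V$ be a $\Coll(\omega,X)$-name for it.

Work in $V$. For $s\in X^\omega$, let $f_n^s$ be the element of $F$ that some initial segment of $s$ forces to equal $\dot f(n)$, if there is one. Let $A_n$ be the set of $s$ such that $f_n^s$ and $f_{n+1}^s$ exist and $f_n^s(s)\subseteq f_{n+1}^s(s)$. Let $A=\bigcap_nA_n$. Put $f(s)=\bigcup_nf_n^s(s)$ for $s\in A$, and $f(s)=\emptyset$ otherwise. Then $f\in F$.

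For each $n$ there is a $k$ such that $f_n^s=f_n$ for all $s\in[g\rest k]$. Since $f_{n+1}\le^*f_n$, this shows that $A_n\in U$. By Lemma \ref{lem:U}, $A\in U$. Therefore $f\le^*f_n$ for all $n$.
\end{proof}

Consider the families $(D_s:s\in X^\omega)\in V$ of dense subsets of $\PP$. Using $\pi$, each such family and each member of $F$ is coded by a subset of $X^\omega\times X$. So by (W3) we may fix in $W$ a wellordering of $F$ and a list $((D_s^\xi:s\in X^\omega):\xi<\omega_2^W)$ of all these families.

In $W[g]$, define a $\le^*$-descending sequence $(f_\xi:\xi<\omega_2^W)$ in $F$ as follows.
\begin{itemize}
\item Let $f_0(s)=\rho(s)$.
\item Let $f_{\xi+1}$ be the least $f\le^*f_\xi$ with $f(s)\in D_s^\xi$ for all $s$. There is such an $f$ by Definition \ref{dfn:C}(b), applied in $V$, since $|X^\omega|=|X|$.
\item For limit $\xi$, let $f_\xi$ be the least lower bound of the earlier terms, ``least'' again referring to the wellordering. Claim \ref{claim:closed} applies, because $g$ maps $\omega$ onto $X$ and so makes $\xi$ countable.
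\end{itemize}

Call a $\PP$-name $\dot A\in V$ \emph{large} if there is a $\xi$ such that $f_\xi(s)\Vdash\alpha(s)\in\dot A$ for almost all $s$. Let $U^*$ consist of those subsets of $\omega_1^W$ in $V[H]$ that have a large name. By (W2), $\wp(\omega_1)^W\subseteq V[H]$.

If $\dot A$ is large and $\dot A^H\subseteq\dot B^H$, then $\dot B$ is large, by \eqref{eq:master} applied to a condition forcing the inclusion. As the $f_\xi$ descend, $U^*$ is a proper filter. It is an ultrafilter, because for each $\dot A$ our list includes the family $D_s=\{p:p\text{ decides }\alpha(s)\in\dot A\}$. It contains every final segment, because by \eqref{eq:master} each countable ordinal of $V$ is below $\alpha(s)$ for almost all $s$.

Finally let $r\in W$ be regressive on $\omega_1$. Then $r=\dot r^H$ for a name $\dot r\in V$ that every condition forces to be regressive. For some $\xi$, the condition $f_\xi(s)$ decides $\dot r(\alpha(s))$ for every $s$, say with value $\beta(s)$. The function $\beta$ is in $V$, and for almost all $s$,
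\[
\beta(s)<\alpha(s)=\sup_n\dom\rho(s\rest n).
\]
By Lemma \ref{lem:U} there is an $n$ such that $\beta(s)<\dom\rho(s\rest n)$ for almost all $s$. On $[g\rest n]$ this bound is the fixed ordinal $\dom\rho(g\rest n)$, which is countable in $V$. By Lemma \ref{lem:U} again, $\beta$ is constant on a set in $U$. Hence $r$ is constant on a set in $U^*$.

We have defined $U^*$ from $g$ and parameters in $W$, so it has a name as required.
\end{proof}

\subsection{The dense ideal}

\begin{lemma}\label{lem:J}
In $W$ there is a normal $\omega_1$-dense ideal $\J$ on $\omega_1$.
\end{lemma}
\begin{proof}
Work in $W$. All the choices below are made from sets that inject into $\wp(\omega_1)$, which is wellorderable. Let $\J=\{A\subseteq\omega_1:\ \Vdash_\QQ A\notin\dot U^*\}$. By Lemma \ref{lem:Ustar}, $\J$ is a proper normal ideal containing the bounded sets.

The map $A\mapsto\|A\in\dot U^*\|$ induces an isomorphism of $\wp(\omega_1)/\J$ with a subalgebra $\mathbb{B}$ of the completion of $\QQ$. It sends diagonal unions to suprema. Since $|\QQ|=\omega_1$, every supremum in the completion is already the supremum of $\omega_1$ of its terms. So $\mathbb{B}$ is a complete subalgebra. For $q\in\QQ$, let $b_q$ be the least element of $\mathbb{B}$ above $q$. Every nonzero $b\in\mathbb{B}$ lies above some $q$, and so above $b_q$. Thus $\{b_q:q\in\QQ\}$ is dense in $\mathbb{B}$.
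\end{proof}

\subsection{Returning to $V$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In $W$, let $Z$ be a set of ordinals coding an enumeration of $\wp(\omega_1)$ together with the set of indices of members of $\J$. For any set of ordinals $Z'\in W$, the model $L[Z,Z']$ satisfies $\ZFC$ and contains $\wp(\omega_1)^W$ and $\J$. The witnesses to $\CH$ and to the density of $\J$ are coded by subsets of $\omega_1$. So $L[Z,Z']\vDash\T_1$. By Theorem \ref{thm:old}, each of these models has a least $\T_2$-pointclass. Let $\Gamma$ be the one in $L[Z]$.

We claim that $\Gamma$ is the least $\T_2$-pointclass of $W$. Let $\Gamma'\in W$ be another. Choose $Z'$ with $\Gamma'\in L[Z,Z']$, and let $\Gamma''$ be the least $\T_2$-pointclass of $L[Z,Z']$. Then $\Gamma''\subseteq\Gamma\cap\Gamma'$. As $\Gamma''$ is closed under complements and continuous preimages, Wadge's lemma shows that it is an initial segment of the Wadge hierarchy of $L(\Gamma,\R)$. So $\Gamma''\in L(\Gamma,\R)\subseteq L[Z]$. By the choice of $\Gamma$ we get $\Gamma=\Gamma''\subseteq\Gamma'$, as claimed.

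In particular $\Gamma$ is definable in $W$. By Fact \ref{fact:ADR}(ii), $L(\Gamma,\R)\vDash\DC$, so Lemma \ref{lem:rep} applies there. Each $A\in\Gamma$ is therefore definable in $W$ from a countable sequence of ordinals. This sequence is in $V$ by (W1), so $A\in V$ by (W4). Thus $\Gamma\subseteq\wp(\R)^V$, and (W4) gives $\Gamma\in V$. Every $\T_2$-pointclass of $V$ is one in $W$, so $\Gamma$ is the least in $V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equi}]
Theory 3 implies theory 2. Theory 2 implies $\T_3$, by Lemma \ref{lem:dense} with $\kappa=\omega_1$ and $\lambda=\cc$. Theory 4 implies $\T_3$, by Lemma \ref{lem:meager}. By Theorem \ref{thm:main}, $\T_3$ implies that the minimal model of $\T_2$ exists.

Conversely, assume $\T_2$ and pass to $L(\wp(\R))$. Theory 4 holds there, by Fact \ref{fact:ADR}. Forcing over this model with $\PP_{\max}$ and then with $\Coll(\Theta,\wp(\R))$ gives $\ZFC+\mathsf{MM}^{++}(\cc)$ by \cite[Section 9.2]{Woo}. The same extension has a $\cc$-dense ideal on $\wp_{\omega_1}(\R)$ by \cite[Theorem 2.13]{ASTWZ}. So theory 3 holds in it.

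We have now seen that every model of $\T_2$ or of $\T_3$ has an inner model of both theories with the same reals. The last sentence of the corollary follows.
\end{proof}

\begin{remark}
The choice hypothesis in $\T_3$ has little room to spare. The theory $\ADR+\DC$ is strictly weaker in consistency strength than $\T_2$ (see \cite[Section 2.1]{ASTWZ}), and by Lemma \ref{lem:meager} it gives a Baire ideal on $\R^\omega$. So $\Ch(\R)$ cannot be replaced by $\DC$ together with uniformization. Under the same theory, the model constructed over $\R$ from the club filter on $\wp_{\omega_1}(\R)$ satisfies all of $\T_3$ apart from clause (b) of $\Ch(\R)$. So clause (b) cannot be dropped.
\end{remark}

\section{DENSE IDEALS ON LARGER CARDINALS}\label{sec:higher}

The idea behind Theorem \ref{thm:count} is that each set in $\Gamma$ is computed from a real and a set of towers. The set of towers can be chosen so that it is determined by its trace on $V$, and there are few possible traces.

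\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $N=L(\Gamma,\R)$, computed in $V[h]$. For infinite $\gamma<\Theta^N$, let $\eta_\gamma$, $\WF_\gamma$, $T^\gamma$ and $S^\gamma$ be the objects of Section \ref{sec:prelim}, computed in $N$. The two trees are OD in $N$, and so they are definable in $V[h]$ from parameters in $V$. By the homogeneity of the collapse, they belong to $V$.

Since $\eta_\gamma<\Theta^N$ and $N$ contains all reals, every member of $\eta_\gamma^\omega$ in $V[h]$ belongs to $N$. So in $V[h]$ the trees project to $\WF_\gamma$ and to its complement in $\eta_\gamma^\omega$. For $e:\mu\to\eta_\gamma$ in $V$, define in $V[h]$
\[
B(\gamma,e)=\{y\in\mu^\omega:e\circ y\in\WF_\gamma\}.
\]
By the absoluteness of wellfoundedness, $B(\gamma,e)\cap V$ is the set $\{y\in\mu^\omega:e\circ y\in p[T^\gamma]\}$ as computed in $V$. In particular it belongs to $V$.

\begin{claim}\label{claim:trace}
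If $B(\gamma,e)\cap V=B(\gamma',e')\cap V$, then $B(\gamma,e)=B(\gamma',e')$.
\end{claim}
\begin{proof}
Suppose, say, that $B(\gamma,e)\setminus B(\gamma',e')$ is nonempty. Consider the tree of triples $(u,v,w)$ of equal length such that $u\in\mu^{<\omega}$, $(e\circ u,v)\in T^\gamma$ and $(e'\circ u,w)\in S^{\gamma'}$. It belongs to $V$ and has a branch in $V[h]$. So it has a branch in $V$. The first coordinate of that branch lies in $V$ and in $B(\gamma,e)\setminus B(\gamma',e')$, so the traces differ.
\end{proof}

By the claim, $B\mapsto B\cap V$ is an injection from the family of all the sets $B(\gamma,e)$ into $\wp(\mu^\omega)^V$.

Now let $A\in\Gamma$, and take $\gamma$, $a$ and $E$ for $A$ as in Lemma \ref{lem:rep}. The collapse has size $\mu$, so there is an $e:\mu\to\eta_\gamma$ in $V$ whose range includes that of $a$. Choose $c:\omega\to\mu$ in $V[h]$ with $a=e\circ c$. Then
\[
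x\in A\iff\exists z\in\omega^\omega\ \big(c\circ z\in B(\gamma,e)\ \wedge\ \forall n\ (x\rest n,z(n))\in E\big).
\]
So $A$ is determined by the triple $(B(\gamma,e),c,E)$. In $V[h]$ there are only $\cc=(2^\mu)^V$ pairs $(c,E)$. Hence there are at most $(2^{(\mu^\omega)})^V$ such triples.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
By Lemma \ref{lem:dense}, Theorem \ref{thm:main} applies in $V'$ with $X=\lambda$. So $V'$ has a least $\T_2$-pointclass $\Gamma$. It is definable in $V'$, and $L(\Gamma,\R)\vDash\DC$ by Fact \ref{fact:ADR}(ii). Note that $\cc^{V'}=(2^\mu)^V\le\lambda$. We show that $|\Gamma|\le\lambda$ in $V'$ in each of the three cases.
\begin{enumerate}[(a)]
\item In $V'$, the Wadge hierarchy of $\Gamma$ has length at most $\cc^+$, and each of its levels has size at most $\cc$. So $|\Gamma|\le\cc^+\le\lambda$.
\item If $\mu=\omega$, then case (a) applies. Otherwise use Theorem \ref{thm:count}.
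\item Here $\lambda^{<\kappa}=\lambda$ says that $2^\mu=\kappa$. By Lemma \ref{lem:arith}, $\mu^\omega=\mu$. So $2^{(\mu^\omega)}=\lambda$, and case (b) applies.
\end{enumerate}
Thus the transitive closure of $\{\Gamma,\R\}$ is coded by some $Y\subseteq\lambda$ in $V'$. By Lemma \ref{lem:dense}, $Y^\sharp$ exists, and hence so does $\Gamma^\sharp$.

If $\iota>\lambda$ is a sufficiently large cardinal, then $L_\iota[Y]\prec L[Y]$, and so $L_\iota(\Gamma,\R)\vDash\T_2$. Taking a countable elementary submodel, $V'$ has a countable transitive model of $\T_2$. By Shoenfield's absoluteness theorem, so does $V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:omega2}]
The first assertion is case (c) of Theorem \ref{thm:higher}. Under $\GCH$, every regular $\lambda\ge\kappa$ satisfies $\lambda^{<\kappa}=\lambda$. Case (a) applies when $\lambda>\kappa$, and case (c) applies when $\lambda=\kappa>\omega_1$.
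\end{proof}

\section{OPEN PROBLEMS AND QUESTIONS}

At $\kappa=\lambda=\omega_1$, the assumption $\lambda^{<\kappa}=\lambda$ in Theorem \ref{thm:higher} is $\CH$, and it is needed. We do not know whether it is needed anywhere else.

\begin{question}
Does an $\omega_2$-dense ideal on $\omega_2$ imply $\mathrm{Con}(\T_2)$ with no assumption on cardinal arithmetic? Does it imply $2^{\omega_1}=\omega_2$?
\end{question}

For uncountable $\mu$, Theorem \ref{thm:higher} gives the minimal model over the reals of a collapse extension. We expect that the theory of hod mice transfers it to $V$, at least when the sharp exists, but we have not proved this.

\begin{question}
Under the hypotheses of Theorem \ref{thm:higher}, does the minimal model of $\T_2$ always exist in $V$?
\end{question}

Finally, we used clause (c) of $\Ch(X)$ only to wellorder $\wp(\omega_1)$ without adding $\omega_1$-sequences.

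\begin{question}
Does Theorem \ref{thm:main} remain true if clause (c) is omitted?
\end{question}

\end{document}
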